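\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Mean}{\operatorname*{Mean}}
\newcommand{\near}[1]{\lfloor #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Maps which preserve recurrence]{A classification of the maps which send sets of multiple recurrence to sets of measurable recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S\subseteq\Z$ is a set of multiple recurrence if Szemer\'edi's theorem holds with common differences restricted to $S$. It is a set of measurable recurrence if this is so for progressions with two terms.

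We determine, up to a set of density zero, all functions $g:\N\to\Z$ which send sets of multiple recurrence to sets of measurable recurrence. No regularity of $g$ is assumed. They are exactly the functions which, on some nil-Bohr neighborhood of $0$, are pieced together from finitely many maps of the form $n\mapsto\lfloor\gamma n+\frac12\rfloor$. In particular, no function of superlinear growth has this property. The problem for $g(n)=n^k$ was posed by Frantzikinakis, Lesigne, and Wierdl.
\end{abstract}

\maketitle

\section{Background and motivation}

By an \emph{MPS} $(X,\mu,T)$ we mean an invertible measure preserving transformation $T$ of a probability space. A set $S\subseteq\Z$ is a \emph{set of $k$-recurrence} if, whenever $\mu(A)>0$ in an MPS, some $n\in S$ satisfies
\[
\mu(A\cap T^{-n}A\cap\dots\cap T^{-kn}A)>0.
\]
Sets of $1$-recurrence are called \emph{sets of measurable recurrence}. A \emph{set of multiple recurrence} is a set of $k$-recurrence for every $k$.

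Frantzikinakis, Lesigne, and Wierdl \cite{FLW06} discovered that multiple recurrence along $S$ forces some recurrence along nonlinear images of $S$: the $k$th powers of a set of $k$-recurrence are recurrent for every rotation of a torus. They asked whether these powers must form a set of measurable recurrence. In \cite{FLW09} they asked the same about the squares of a set of multiple recurrence; see also \cite[Problem 5]{FrProblems}. Griesmer \cite{Gr} settled the first question for $k=2$, with a set of $2$-recurrence whose squares are not a set of measurable recurrence.

These questions belong to a general problem: \emph{which functions $g:\N\to\Z$ send every set of multiple recurrence to a set of measurable recurrence?} Write $\near{x}:=\lfloor x+\frac12\rfloor$. The maps $n\mapsto\near{\gamma n}$, $\gamma\in\R$, do so, and they are known to preserve several other notions of largeness \cite{BHK96}. We will prove that there are essentially no other examples.

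To state the result we need two definitions. A set $Z\subseteq\N$ is \emph{null} if its upper Banach density is $0$. A set $B\subseteq\N$ is a \emph{nil-Bohr$_0$ set} if it contains $\{n\in\N:\tau^nx\in V\}$ for some nilsystem $(Y,\tau)$, some $x\in Y$, and some neighborhood $V$ of $x$. Nilsystems and nilsequences are reviewed in \S\ref{sec:Nil}.

\begin{theorem}\label{thm:Main}
For every function $g:\N\to\Z$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a null set $Z$ such that $g(S)$ is a set of measurable recurrence whenever $S\subseteq\N\setminus Z$ is a set of multiple recurrence.
\item[(ii)] There is a null set $Z$ such that $g(S)$ is a set of multiple recurrence whenever $S\subseteq\N\setminus Z$ is a set of multiple recurrence.
\item[(iii)] There are a nil-Bohr$_0$ set $B$, a null set $Z$, and a finite set $\Theta\subseteq\R$ such that
\[
g(n)\in\{\near{\gamma n}:\gamma\in\Theta\}\qquad\text{for all }n\in B\setminus Z.
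\]
\end{enumerate}
\end{theorem}

The examples in \S\ref{sec:Remarks} show that (iii) cannot be simplified by using Bohr sets, by using a single $\gamma$, or by omitting $Z$. Since nil-Bohr$_0$ sets have bounded gaps, we get the following.

\begin{corollary}\label{cor:Main}
Suppose that $\{n:g(n)=\near{\gamma n}\}$ has natural density $0$ for every $\gamma\in\R$. Then there is a set of multiple recurrence $S\subseteq\N$ such that $g(S)$ is not a set of measurable recurrence.
\end{corollary}

The corollary applies to every $g$ with $|g(n)|/n\to\infty$, and to every $g$ with $|g(n)|\to\infty$ and $g(n)/n\to0$. It also applies whenever $g(n)/n$ has a continuous limiting distribution, as it does for Euler's function. The special case $g(n)=n^k$, $k\ge2$, gives negative answers to the questions above and contains the main theorem of \cite{Gr}.

\subsection{Outline of the article}
The main task is to build a counterexample to (i) knowing only that (iii) fails. As in K\v r\'\i\v z's construction \cite{Kriz} and in \cite{Gr}, the counterexample is assembled from finite sets. This is done in \S\ref{sec:Assembly}, which includes the proof of Theorem \ref{thm:Main}. Section \ref{sec:FS} shows that a set having positive density inside every nil-Bohr$_0$ set contains many sets of finite sums. The finite sets are then built in one of two ways, according to the additive structure of the graph of $g$.

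In \S\ref{sec:Linear} we assume that $g$ is a Freiman homomorphism on many dense sets. Each such set has a slope. Since (iii) fails, we can choose these sets one at a time, at widely separated scales, each avoiding the slopes of its predecessors. This produces a set of finite sums whose image is nonrecurrent for a circle rotation.

In \S\ref{sec:Curved} we assume the opposite. We divide the domain of $g$ into progressions on which $g$ is a nonlinear polynomial, and a remainder on which it behaves randomly. The finite set is the preimage under $g$ of a random Bohr-Hamming ball. The estimate needed on the progressions is proved in \S\S\ref{sec:Averages}--\ref{sec:Annihilating}. The idea of using the unrestricted coordinates of a Hamming ball to remove a bounded number of frequencies is taken from \cite{Gr}. In place of the explicit computations in $2$-step systems made there, we use a symmetry of the space of progressions in a nilmanifold and the inverse theorem for the Gowers norms.

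\section{Deriving the classification from finite approximations}\label{sec:Assembly}

We fix $g:\N\to\Z$ throughout. We write $[N]:=\{1,\dots,N\}$, $\E$ for an average over a finite set, $\T:=\R/\Z$, $\|x\|$ for the distance from $x\in\T$ to $0$, and $e(x):=\exp(2\pi ix)$. The set of nonempty subset sums of $n_1,\dots,n_t$ is denoted $\FS(n_1,\dots,n_t)$.

\begin{definition}
A set $S\subseteq\Z$ is \emph{$(\delta,k)$-recurrent} if, whenever $\mu(A)\geq\delta$ in an MPS, some $n\in S$ has $\mu(\bigcap_{i=0}^kT^{-in}A)>0$. It is \emph{$\eta$-nonrecurrent} if some MPS has a set $A$ with $\mu(A)>\eta$ and $A\cap T^{-n}A=\varnothing$ for all $n\in S$.
\end{definition}

\begin{definition}
A set $E\subseteq\N$ is \emph{negligible} if $E\cap B$ is null for some nil-Bohr$_0$ set $B$. Otherwise $E$ is \emph{substantial}.
\end{definition}

The intersection of two nil-Bohr$_0$ sets is another, so finite unions of negligible sets are negligible. Lemma \ref{lem:Return} will show that every substantial set is a set of multiple recurrence.

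The next lemma is a variant of K\v r\'\i\v z's lemma on unions (cf.~\cite[Lemma 2.1]{Gr}). We prove it in \S\ref{sec:Aux}.

\begin{lemma}\label{lem:Combine}
Let $R_1\subseteq\Z$ be finite, nonempty, and $\eta_1$-nonrecurrent. There is a $q\in\N$ such that $R_1\cup R_2$ is $2\eta_1\eta_2$-nonrecurrent whenever $R_2\subseteq q\Z$ is nonempty and $\eta_2$-nonrecurrent.
\end{lemma}

For $E\subseteq\N$, a finite $\Theta\subseteq\R$, and $C>0$, let
\[
E_{\Theta,C}:=\{n\in E:|g(n)-\gamma n|>C\text{ for all }\gamma\in\Theta\}.
\]

\begin{lemma}\label{lem:FinitePiece}
Suppose $E_{\Theta,C}$ is substantial for all $\Theta$ and $C$. For all $\delta\in(0,1]$, $k\in\N$, and $\eta\in(0,\frac12)$, there is a finite $(\delta,k)$-recurrent set $S\subseteq E$ such that $g(S)$ is $\eta$-nonrecurrent.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Clearly (ii) implies (i).

Assume (iii), and let $S\subseteq\N\setminus Z$ be a set of multiple recurrence. Taking products of systems shows that in any finite partition of $S$, some cell is a set of multiple recurrence. By \cite[Theorem A(1)]{HSY}, $\N\setminus B$ is not such a set. So for some $\gamma\in\Theta$, the set $S':=\{n\in S:g(n)=\near{\gamma n}\}$ is a set of multiple recurrence.

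Let $(X,\mu,T)$ be an MPS, $\mu(A)>0$, and $k\in\N$. On $X\times[0,1)$ consider the map $\tilde T(x,s):=(T^{\lfloor s+\gamma\rfloor}x,\{s+\gamma\})$ and the set $\tilde A:=A\times[0,\varepsilon)$, where $\varepsilon=1/(2k+2)$. There is an $n\in S'$ and a positive measure set of $(x,s)$ with $\tilde T^{in}(x,s)\in\tilde A$ for $0\le i\le k$. The cases $i=0,1$ show that $\theta:=\gamma n-g(n)$ satisfies $|\theta|<\varepsilon$. Then $s+i\theta$ lies in $(-\frac12,\frac12)$ and has fractional part less than $\varepsilon$, so $\lfloor s+i\gamma n\rfloor=ig(n)$. Thus $T^{ig(n)}x\in A$ for $0\le i\le k$, proving (ii).

Finally, suppose that (i) holds and (iii) fails. For $q\in\N$, the image of $\{n\notin Z:q\nmid g(n)\}$ is not a set of measurable recurrence. By (i), this set is negligible. Hence
\[
E(q):=\{n\in\N\setminus Z:q\mid g(n)\}
\]
has negligible complement. Next let $\gamma\in\R$, let $b$ be a nonzero integer, and put $q=2|b|$. On the nil-Bohr$_0$ set $\{n:\|\gamma n/q\|<1/(2q)\}$ we have $q\mid\near{\gamma n}$, so $\{n:g(n)=\near{\gamma n}+b\}$ is negligible. Therefore, for all $q$, $\Theta$, and $C$, the set $E(q)_{\Theta,C}$ contains all but a negligible part of
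\[
\{n:g(n)\ne\near{\gamma n}\text{ for all }\gamma\in\Theta\}.
\]
This last set is substantial because (iii) fails. So Lemma \ref{lem:FinitePiece} applies to each $E(q)$.

Choose $\eta_j\in(0,\frac12)$ with $\prod_j2\eta_j>\frac12$. Applying Lemmas \ref{lem:FinitePiece} and \ref{lem:Combine} alternately, we find finite sets $S_j\subseteq\N\setminus Z$ such that $S_j$ is $(1/j,j)$-recurrent and $g(S_1\cup\dots\cup S_j)$ is $\frac12\prod_{i\le j}(2\eta_i)$-nonrecurrent. Then $S:=\bigcup_jS_j$ is a set of multiple recurrence, and all finite subsets of $g(S)$ are $\frac14$-nonrecurrent. By compactness \cite[Lemma 2.3]{Gr}, $g(S)$ is $\frac15$-nonrecurrent. This contradicts (i).
\end{proof}

The proof of Lemma \ref{lem:FinitePiece} has two cases, distinguished by the following notion.

\begin{definition}
A \emph{scale} is a sequence $(I_N)_{N\in\N}$ of pairwise disjoint intervals in $\N$ with $|I_N|\to\infty$. A \emph{linear piece} in $E$ is a scale together with sets $X_N\subseteq E\cap I_N$ such that $\inf_N|X_N|/|I_N|>0$ and $g$ is a Freiman homomorphism of order $6$ on each $X_N$. The latter means that for $x_1,\dots,x_6\in X_N$, the sum $\sum g(x_i)$ is determined by $\sum x_i$.
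\end{definition}

Disjointness is no restriction when constructing scales. It can always be arranged by passing to a subsequence and removing a vanishing proportion of each interval.

\begin{lemma}\label{lem:Linear}
Suppose that $E_{\Theta,C}$ is substantial for all $\Theta$ and $C$, and that every substantial subset of $E$ contains a linear piece. For all $t\in\N$ and $\eta\in(0,\frac12)$ there is a set $S=\FS(n_1,\dots,n_t)\subseteq E$ such that $g(S)$ is $\eta$-nonrecurrent.
\end{lemma}

\begin{lemma}\label{lem:Curved}
If $E$ is substantial and contains no linear piece, then the conclusion of Lemma \ref{lem:FinitePiece} holds for $E$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:FinitePiece}]
If some substantial subset of $E$ contains no linear piece, apply Lemma \ref{lem:Curved} to it. Otherwise apply Lemma \ref{lem:Linear}. For large $t$ the resulting set is $(\delta,k)$-recurrent, by Lemma \ref{lem:IP} below.
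\end{proof}

\section{Finite sums in substantial sets}\label{sec:FS}

\subsection{Return times for commuting transformations}
For commuting invertible measure preserving transformations $T_1,\dots,T_k$ of $(X,\mu)$ and $A\subseteq X$, consider
\begin{equation}\label{eqn:Commuting}
a(n):=\mu(A\cap T_1^{-n}A\cap\dots\cap T_k^{-n}A).
\end{equation}
The following is a well known consequence of the density Hales--Jewett theorem \cite{FK91}.

\begin{lemma}\label{lem:IP}
Given $\delta>0$ and $k\in\N$, there are $t\in\N$ and $c_0>0$ such that whenever $\mu(A)\ge\delta$, every set $\FS(n_1,\dots,n_t)$ contains an $n$ with $a(n)\ge c_0$.
\end{lemma}

\begin{proof}
For $w\in\{0,\dots,k\}^t$ let $T_w:=\prod_iT_{w_i}^{n_i}$, where $T_0$ is the identity. For $x$ in a set of measure at least $\delta/2$, the set $\{w:T_wx\in A\}$ has density at least $\delta/2$. If $t$ is large, each such set contains a combinatorial line. There are at most $(k+2)^t$ lines, so one line serves for a set of $x$ of measure at least $c_0:=\frac\delta2(k+2)^{-t}$. Let $n$ be the sum of the $n_i$ over its variable positions.
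\end{proof}

We also use Leng's solution of \cite[Problem 20]{FrProblems}, which extends the decomposition theorem of \cite{BHK} to commuting transformations.

\begin{theorem}[\cite{Leng}]\label{thm:Leng}
The sequence \eqref{eqn:Commuting} is the sum of a uniform limit of nilsequences and a sequence $\nu$ with $\E_{n\in[N]}|\nu(n)|\to0$.
\end{theorem}

In fact $\E_{n\in I}|\nu(n)|\to0$ uniformly over intervals $I$ as $|I|\to\infty$. Indeed, by \cite{Fr15} the sequence $a$, and hence $\nu$, can be approximated by nilsequences in the seminorm $\limsup_{|I|\to\infty}\E_{n\in I}|\cdot|$. On nilsequences this seminorm agrees with $\lim_N\E_{n\in[N]}|\cdot|$.

\begin{lemma}\label{lem:Return}
If $\mu(A)>0$, then $\{n\in\N:a(n)<c\}$ is negligible for some $c>0$. In particular, every substantial set is a set of multiple recurrence.
\end{lemma}

\begin{proof}
Take $c_0$ from Lemma \ref{lem:IP} and let $\varepsilon=c_0/8$. There is a real nilsequence $\psi$ with $|a(n)-\psi(n)|<\varepsilon$ outside a null set $Z$. The set $B:=\{n:|\psi(n)-\psi(0)|<\varepsilon\}$ is nil-Bohr$_0$. It is therefore IP$^*$, meaning that it meets the set of finite sums of every infinite sequence, because nilsystems are distal. By Lemma \ref{lem:IP}, $\{n:a(n)\ge c_0\}$ is also IP$^*$. The intersection of two IP$^*$ sets is IP$^*$ and has bounded gaps; see \cite[Chapter 9]{Furstenberg} for these facts. So $a(n)\ge c_0$ for some $n\in B\setminus Z$. It follows that $a\ge c_0-4\varepsilon=c_0/2$ on all of $B\setminus Z$.
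\end{proof}

\subsection{Iterated densities}
Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. Given scales $(I_{1,N}),\dots,(I_{j,N})$ and $\Omega\subseteq\Z^j$, define
\[
M_j(\Omega):=\lim_{N_j\to\mathcal U}\cdots\lim_{N_1\to\mathcal U}\frac{|\Omega\cap(I_{1,N_1}\times\dots\times I_{j,N_j})|}{|I_{1,N_1}|\cdots|I_{j,N_j}|}.
\]
This is a finitely additive, translation invariant probability measure on $\Z^j$, for which the first coordinate is typically much the largest. We let $M_0$ be the unit mass on the empty tuple. Since limits commute with finite averages,
\begin{equation}\label{eqn:Fubini}
M_{j+1}(\Omega)=\lim_{N\to\mathcal U}\E_{n\in I_{j+1,N}}M_j(\{z:(z,n)\in\Omega\}).
\end{equation}
Let $\mathbf u_1,\dots,\mathbf u_j$ be the standard basis of $\Z^j$, and put
\[
\Omega^{(n)}:=\{z\in\Omega:z+n\mathbf u_i\in\Omega\text{ for all }i\le j\}.
\]
By the correspondence principle, $n\mapsto M_j(\Omega^{(n)})$ has the form \eqref{eqn:Commuting} with $\mu(A)=M_j(\Omega)$. Lemma \ref{lem:Return} therefore gives the next statement.

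\begin{lemma}\label{lem:Step}
If $M_j(\Omega)>0$, then $\{n\in\N:M_j(\Omega^{(n)})<c\}$ is negligible for some $c>0$.
\end{lemma}

\begin{lemma}\label{lem:FS}
If $E$ is substantial and $t\in\N$, there are scales for which $\Omega_t:=\{z\in\N^t:\FS(z)\subseteq E\}$ satisfies $M_t(\Omega_t)>0$. In particular, $E$ contains a triple $n$, $n'$, $n+n'$.
\end{lemma}

\begin{proof}
Suppose $j\ge0$ scales have been chosen with $M_j(\Omega_j)>0$. By Lemma \ref{lem:Step}, for some $c>0$ the set $E':=\{n\in E:M_j(\Omega_j^{(n)})\ge c\}$ is not null. Choose the next scale so that the density of $E'$ in its intervals is bounded away from $0$. If $n\in E'$ and $z\in\Omega_j^{(n)}$, then $(z,n)\in\Omega_{j+1}$. So $M_{j+1}(\Omega_{j+1})>0$, by \eqref{eqn:Fubini}.
\end{proof}

We can now show that recurrence along a substantial set is uniform over all systems.

\begin{lemma}\label{lem:Uniform}
Let $E$ be substantial, $\delta>0$, and $k\in\N$. There are $t\in\N$ and $c>0$ with the following property. For every $N_0$ there are intervals $I_1,\dots,I_t\subseteq\N$ of length at least $N_0$ such that
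\[
\sum_{i=1}^t\E_{n\in I_i}1_E(n)\,\mu(A\cap T^{-n}A\cap\dots\cap T^{-kn}A)\ge c
\]
for every MPS and every $A$ with $\mu(A)\ge\delta$.
\end{lemma}

\begin{proof}
Take $t$ and $c_0$ from Lemma \ref{lem:IP} and scales from Lemma \ref{lem:FS}. Let $\sigma:=M_t(\Omega_t)$ and $c:=2^{-t-2}c_0\sigma$. Choose intervals $I_t,I_{t-1},\dots,I_1$ from these scales, in this order, so that $\Omega_t$ has density at least $\sigma/2$ in $I_1\times\dots\times I_t$. At each step there are infinitely many choices. So we may also require that $|I_i|\ge N_0$, and that translating $I_i$ by at most $\sum_{l>i}\max I_l$ changes the average of any $[0,1]$-valued function by at most $c$.

Let $F(n)$ be the expression averaged in the statement. Averaging over $(n_1,\dots,n_t)\in I_1\times\dots\times I_t$ and using Lemma \ref{lem:IP}, we get
\[
\frac{c_0\sigma}2\le\sum_{\varnothing\ne J\subseteq[t]}\E\,F\Bigl(\sum_{i\in J}n_i\Bigr)\le\sum_{\varnothing\ne J\subseteq[t]}\bigl(\E_{n\in I_{\min J}}F(n)+c\bigr).
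\]
The right side is at most $2^t\sum_i\E_{n\in I_i}F(n)+c_0\sigma/4$, which gives the result.
\end{proof}

\section{Linear pieces and their slopes}\label{sec:Linear}

The proof of Lemma \ref{lem:Linear} uses two elementary facts, proved in \S\ref{sec:Aux}. The first is a quantitative form of Kronecker's theorem.

\begin{lemma}\label{lem:Kronecker}
For $s\in\N$ and $\varepsilon\in(0,\frac12)$ there is a $K\in\N$ with the following property. Let $v\in\Z^s$ and $y\in\T^s$, and suppose that $c\cdot y=0$ for every $c\in\{-K,\dots,K\}^s$ with $c\cdot v=0$. Then some $\alpha\in\T$ satisfies $\|v_i\alpha-y_i\|<\varepsilon$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:Slope}
Let $\Delta\subseteq\Z$ be symmetric with bounded gaps, and let $\ell:\Delta\to\R$ be an odd function such that $\ell(n)+\ell(n')+\ell(n'')$ depends only on $n+n'+n''$. Then $\ell(n)-\gamma n$ is bounded on $\Delta$ for some $\gamma\in\R$.
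\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Linear}]
Fix $\varepsilon>0$ with $t\varepsilon<\frac12-\eta$, and take $K$ from Lemma \ref{lem:Kronecker} with $s=t(t+1)/2$. By a \emph{form} in $z=(n_1,\dots,n_j)$ we mean an expression
\[
H(z)=\sum_{i\le j}c_i\,g(n_i)+\sum_{i<l\le j}c_{il}\bigl(g(n_i+n_l)-g(n_i)\bigr)
\]
with coefficients in $\{-K,\dots,K\}$. Call $z\in\N^j$ \emph{free} if every form vanishing at $z$ has $c_1=\dots=c_j=0$.

By induction on $j\le t$ we construct linear pieces $X_{i,N}\subseteq E\cap I_{i,N}$, for $i\le j$, and a set $\Omega\subseteq\N^j$ of free tuples with $M_j(\Omega)>0$. Every $z\in\Omega$ will have the following property: for each $i\le j$ there is an $N$ with
\begin{equation}\label{eqn:Cube}
n_i+\bigl(\{0\}\cup\FS(n_{i+1},\dots,n_j)\bigr)\subseteq X_{i,N}.
\end{equation}
For $j=0$ there is nothing to do. Suppose the construction is complete for some $j<t$. Below, ``almost every'' refers to $M_j$. For each fixed $n$ we discard only finitely many sets of measure $0$, so finite additivity suffices.

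\smallskip
\emph{Step 1: slopes.} For almost every $z$ there is a unique $\mathbf N(z)=(N_1,\dots,N_j)$ with $n_i\in I_{i,N_i}$ for all $i$. Identify two functions $\N^j\to\Q$ if they agree at $\mathbf N(z)$ for almost every $z$, and let $V$ be the resulting vector space over $\Q$. Any set of the form $\{z:\mathbf N(z)\in P\}$ has measure $0$ or $1$, so distinct elements of $V$ differ almost everywhere. We regard $\Q$ as the subspace of constants, and fix a $\Q$-linear map $\pi:V\to\Q$ with $\pi(1)=1$.

For $i\le j$ define $\lambda_{i,N}(x-x'):=g(x)-g(x')$ for $x,x'\in X_{i,N}$, and let $\lambda_{i,N}=0$ outside $X_{i,N}-X_{i,N}$. For $n\in\Z$, let $\lambda_i(n)\in V$ be the class of $(N_1,\dots,N_j)\mapsto\lambda_{i,N_i}(n)$. Put
\[
\Delta_i:=\bigl\{n\in\Z:\{N:n\in X_{i,N}-X_{i,N}\}\in\mathcal U\bigr\}.
\]
This set is symmetric and contains $0$. It also has bounded gaps. To see this, note that $X_i:=\bigcup_NX_{i,N}$ has positive density along the $i$th scale. So there is a maximal finite $F\subseteq\Z$ for which the translates $X_i+f$, $f\in F$, have pairwise intersections of density $0$, and then $\Z=F+\Delta_i$.

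The Freiman property shows that $\lambda_i$ is odd and that, on $\Delta_i$, the sum $\lambda_i(n)+\lambda_i(n')+\lambda_i(n'')$ depends only on $n+n'+n''$. In particular
\begin{equation}\label{eqn:Additive}
\lambda_i(n+n')=\lambda_i(n)+\lambda_i(n')\qquad\text{if }n,\ n',\ n+n'\in\Delta_i.
\end{equation}
By Lemma \ref{lem:Slope}, there is a $\gamma_i\in\R$ with
\begin{equation}\label{eqn:Slope}
\pi(\lambda_i(n))=\gamma_in+O(1)\qquad\text{for }n\in\Delta_i.
\end{equation}

\smallskip
\emph{Step 2: candidates for the next coordinate.} By Lemma \ref{lem:Step}, there is a $c>0$ such that $R:=\{n\in\N:M_j(\Omega^{(n)})\ge c\}$ has negligible complement. Fix $n\in R$. Almost every $z$ satisfies $\mathbf N(z+n\mathbf u_i)=\mathbf N(z)$ for all $i$. Hence, for almost every $z\in\Omega^{(n)}$ and every $i\le j$, the extended tuple $(z,n)$ satisfies \eqref{eqn:Cube} at the index $i$, and
\[
g(n_i+n)-g(n_i)=\lambda_i(n)(\mathbf N(z)).
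\]
This also shows that $R\subseteq\Delta_i$. For almost every $z\in\Omega^{(n)}$, a form $\tilde H$ in $j+1$ variables can now be written as
\begin{equation}\label{eqn:Split}
\tilde H(z,n)=H(z)+\xi(n)(\mathbf N(z)),\qquad \xi(n):=b\,g(n)+\sum_{i\le j}b_i\lambda_i(n)\in V.
\end{equation}
Here $H$ is a form in $j$ variables, and $b,b_i$ are the remaining coefficients of $\tilde H$.

Let $Q$ be the number of forms in $j+1$ variables. Let $V_H$ be the set of $v\in V$ for which
\[
M_j\bigl(\{z:H(z)+v(\mathbf N(z))=0\}\bigr)\ge\frac c{2Q}.
\]
For distinct $v$ these events are disjoint up to measure $0$, so $V_H$ is finite. Call $n\in R$ \emph{bad} for $\tilde H$ if $\xi(n)\in V_H$ and $(b,\xi(n))\ne(0,0)$.

If $b\neq0$, apply $\pi$ and use \eqref{eqn:Slope}. We find that $g(n)-\gamma n$ is bounded on the set of bad $n$, where $\gamma=-b^{-1}\sum b_i\gamma_i$. If $b=0$, the bad $n$ lie in finitely many sets $\{n\in R:\xi(n)=v\}$ with $v\ne0$. By \eqref{eqn:Additive}, such a set contains no triple $n,n',n+n'$, so it is negligible by Lemma \ref{lem:FS}.

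Let $E'$ be the set of $n\in E\cap R$ which are not bad for any form. We have shown that $E'$ contains all but a negligible part of some $E_{\Theta,C}$. So $E'$ is substantial, and we may choose a linear piece $X_{j+1,N}\subseteq E'\cap I_{j+1,N}$.

\smallskip
\emph{Step 3: freeness.} Fix $n\in\bigcup_NX_{j+1,N}$. Remove from $\Omega^{(n)}$ the exceptional sets of Step 2. For each form with $\xi(n)\notin V_H$, remove also those $z$ with $\tilde H(z,n)=0$. By \eqref{eqn:Split}, the set which remains has measure at least $c/2$.

Every other form has $b=0$ and $\xi(n)=0$, since $n$ is not bad. For these forms $\tilde H(z,n)=H(z)$ almost everywhere on $\Omega^{(n)}$, and $H(z)=0$ implies $c_1=\dots=c_j=0$ because $z$ is free. So for a set of $z$ of measure at least $c/2$, the tuple $(z,n)$ is free and satisfies \eqref{eqn:Cube}. By \eqref{eqn:Fubini}, these tuples form a set of positive $M_{j+1}$-measure. This completes the induction.

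\smallskip
Now take $j=t$ and any $z\in\Omega$. By \eqref{eqn:Cube}, $S:=\FS(z)\subseteq E$. Since $z$ is free, Lemma \ref{lem:Kronecker} gives an $\alpha\in\T$ with
\[
\|g(n_i)\alpha-\tfrac12\|<\varepsilon\quad(i\le t),\qquad\bigl\|\bigl(g(n_i+n_l)-g(n_i)\bigr)\alpha\bigr\|<\varepsilon\quad(i<l\le t).
\]
For $J\subseteq\{i+1,\dots,t\}$, the Freiman property and \eqref{eqn:Cube} give
\[
g\Bigl(n_i+\sum_{l\in J}n_l\Bigr)=g(n_i)+\sum_{l\in J}\bigl(g(n_i+n_l)-g(n_i)\bigr).
\]
Hence $\|g(n)\alpha-\frac12\|<t\varepsilon$ for all $n\in S$. Rotation by $\alpha$, with the arc $[0,\frac12-t\varepsilon)$, shows that $g(S)$ is $\eta$-nonrecurrent.
\end{proof}

\section{Hamming balls and curved progressions}\label{sec:Curved}

\subsection{Hamming weights}
For $r<m$ and $\rho>0$, consider the approximate Hamming ball
\[
U(m,r,\rho):=\{y\in\T^m:\|y_l-\tfrac12\|\ge\rho\text{ for at most }r\text{ indices }l\}.
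\]
The following lemma originates in \cite{Kriz}.

\begin{lemma}[{\cite[Lemma 3.4]{Gr}}]\label{lem:Kriz}
For $r\in\N$ and $\eta<\frac12$ there are $m>r$ and $\rho>0$ such that $\{v\in\Z:v\alpha\in U(m,r,\rho)\}$ is $\eta$-nonrecurrent for every $\alpha\in\T^m$.
\end{lemma}

Let $h:\T\to[0,\infty)$ be continuous, with $\int h=1$ and $h(y)=0$ when $\|y-\frac12\|\ge\rho$. We call
\[
W:=\sum_{J\subseteq[m],\ |J|=r}W_J,\qquad W_J(y):=\prod_{l\notin J}h(y_l),
\]
a \emph{Hamming weight of radius $r$} on $\T^m$. It vanishes outside $U(m,r,\rho)$, and $\int W\ge1$.

A \emph{$k$-correlation} is a sequence $a(n)=\int\prod_{i=0}^kf_i\circ T^{in}\,d\mu$, where $(X,\mu,T)$ is an MPS and $f_i:X\to[0,1]$. If $a$ is a $k$-correlation, so is $j\mapsto a(x+jd)$, for all integers $x$ and $d$. A \emph{generator} of $\T^m$ is an element whose multiples are dense. The next proposition is proved in \S\ref{sec:Averages}. It is essential that $r$ does not depend on $m$.

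\begin{proposition}\label{prop:Finite}
For $k\ge2$ and $\varepsilon>0$ there is an $r$ with the following property. Let $W$ be a Hamming weight of radius $r$ on some $\T^m$, and let $\mathcal K$ be a compact set of generators of $\T^m$. If $L$ is sufficiently large, then
\[
\E_{j\in[L]}\,a(j)\bigl(W(p(j))-1\bigr)\ge-\varepsilon
\]
for every $k$-correlation $a$ and every $p(j)=\theta_0+j\theta_1+\dots+j^D\theta_D$ with $\theta_d\in\T^m$, $2\le D\le k$, and $\theta_D\in\mathcal K$.
\end{proposition}

\subsection{Gowers norms}
For an interval $I$ of length $N$ and $v:I\to\mathbb C$, extended by zero, define
\[
\|v\|_{U^s(I)}^{2^s}:=N^{-s-1}\sum_{x\in\Z,\ \mathbf h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}v(x+\omega\cdot\mathbf h),
\]
where $\mathcal C$ is complex conjugation. We use the generalized von Neumann inequality \cite[Theorem 2.3]{GW}, transferred to intervals in the usual way. It says that an average of a product of $1$-bounded functions along $s+1$ pairwise independent linear forms is at most a constant multiple of the $U^s$ norm of any one of them. The constant depends only on the forms. Writing a $k$-correlation as $a(n)=\int\E_{x\in[N]}\prod_if_i\circ T^{x+in}\,d\mu$ and using the forms $n,x,x+n,\dots,x+kn$, we get
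\begin{equation}\label{eqn:Anti}
|\E_{n\in I}\,a(n)v(n)|\le C_k\|v\|_{U^{k+1}(I)}.
\end{equation}

\subsection{Sets without linear pieces}
The next lemma follows an argument of Gowers \cite[\S7]{Gowers}.

\begin{lemma}\label{lem:FewLines}
Suppose $E$ contains no linear piece. For an interval $I$ of length $N$, the number of progressions $x,x+d,x+2d$ in $E\cap I$ with $g(x)+g(x+2d)=2g(x+d)$ is $o(N^2)$, uniformly in $I$.
\end{lemma}

\begin{proof}
Suppose there are at least $\sigma N^2$ such progressions in arbitrarily long intervals $I$. Let $P\subseteq\Z^2$ be the graph of $g$ over $E\cap I$. By the Cauchy--Schwarz inequality, $P$ has at least $\sigma^2N^3$ additive quadruples. The Balog--Szemer\'edi--Gowers theorem gives $P'\subseteq P$ with $|P'|\ge N/C$ and $|P'+P'|\le C|P'|$, where $C=C(\sigma)$. Let $F:=\{v:(0,v)\in6P'-6P'\}$. Since $P'$ is a graph, the Pl\"unnecke--Ruzsa inequality gives
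\[
|P'|\,|F|=|P'+(\{0\}\times F)|\le|7P'-6P'|\le C^{13}|P'|.
\]
(See \cite{TV} for both results.) So $|F|\le C^{13}$.

By a union bound there is an $\alpha\in\T$ with $\|v\alpha\|\ge1/(4|F|)$ for all nonzero $v\in F$. Divide $\T$ into $24|F|$ equal half-open arcs, and sort the points $(x,g(x))\in P'$ by the arc containing $g(x)\alpha$. Within one class, if two sums of six points have the same first coordinate, then their second coordinates differ by some $v\in F$ with $\|v\alpha\|<1/(4|F|)$. So $v=0$. Thus $g$ is a Freiman homomorphism of order $6$ on a subset of $E\cap I$ of size at least $N/(24C^{14})$, and $E$ contains a linear piece.
\end{proof}

Fix $k\ge2$ and $L\ge k+2$. A progression $\{x+jd:j\in[L]\}\subseteq\N$, with $d\ge1$, is \emph{curved} if $j\mapsto g(x+jd)$ agrees on $[L]$ with a polynomial whose degree is at least $2$ and at most $k$.

\begin{lemma}\label{lem:FewCubes}
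Suppose $E$ contains no linear piece, and let $\sigma>0$. If $N=|I|$ is sufficiently large and $E'\subseteq E\cap I$ contains no curved progression, then there are at most $\sigma N^{k+2}$ pairs $(x,\mathbf h)\in\Z\times\Z^{k+1}$ such that $x+\omega\cdot\mathbf h\in E'$ for all $\omega\in\{0,1\}^{k+1}$ and
\begin{equation}\label{eqn:Vanish}
\sum_\omega(-1)^{|\omega|}g(x+\omega\cdot\mathbf h)=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose the set $\mathcal P$ of these pairs is larger. It lies in a cube of side $2N$. We apply the multidimensional Szemer\'edi theorem \cite{FK78}, in the counting form obtained by Varnavides's averaging argument. It gives at least $\sigma'N^{k+3}$ triples $(x,\mathbf h,d)$, with $d\ge1$, such that
\[
(x+jd,\ \mathbf h-d1_J)\in\mathcal P\qquad\text{for all }j\in[L],\ J\subseteq[k+1].
\]
Here $\sigma'>0$ depends only on $\sigma$, $k$, and $L$.

Fix such a triple and $j\in[L-k-1]$. Multiply equation \eqref{eqn:Vanish} for the pair $(x+(j+|J|)d,\mathbf h-d1_J)$ by $(-1)^{|J|}$, and sum over $J$. The argument of $g$ in the term indexed by $(\omega,J)$ is
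\[
x+jd+\omega\cdot\mathbf h+d\,|\{l\in J:\omega_l=0\}|.
\]
For each $\omega\ne0$ the terms cancel in pairs, leaving
\[
\sum_J(-1)^{|J|}g(x+(j+|J|)d)=0.
\]
So $g$ is a polynomial of degree at most $k$ on $\{x+jd:j\in[L]\}\subseteq E'$. This progression is not curved, so the degree is at most $1$. At least $2^{-k-1}\sigma'N^2$ different pairs $(x,d)$ arise, contradicting Lemma \ref{lem:FewLines}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Curved}, assuming Proposition \ref{prop:Finite}]
We may assume $k\ge2$. Take $t$ and $c$ from Lemma \ref{lem:Uniform}, and set $\varepsilon:=c/(4t)$. Take $r$ from Proposition \ref{prop:Finite}, then $m$ and $\rho$ from Lemma \ref{lem:Kriz}, and let $W$ be a corresponding Hamming weight. Almost every point of $\T^m$ is a generator, so there is a compact set $\mathcal K$ of generators with measure exceeding $1-\varepsilon/(4t)$. Fix $L\ge k+2$ large enough for Proposition \ref{prop:Finite}. Finally, let $I_1,\dots,I_t$ be given by Lemma \ref{lem:Uniform}, with $N_0$ large in terms of all these choices.

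In each $E\cap I_i$ choose a maximal family of disjoint curved progressions, and let $E_i'$ be the set of points of $E\cap I_i$ not covered. Choose $\alpha\in\T^m$ uniformly at random and put
\[
y(n):=k!\,g(n)\alpha.
\]

On a curved progression, $k!\,g(x+jd)$ is a polynomial in $j$ with integer coefficients and degree $D\in[2,k]$. So $y(x+jd)=\theta_0+\dots+j^D\theta_D$, with $\theta_D$ uniformly distributed in $\T^m$. Call the progression \emph{good} if $\theta_D\in\mathcal K$. By Markov's inequality, the following holds with probability at least $3/4$: for every $i$, the chosen progressions which are not good cover at most $\varepsilon|I_i|$ points.

For nonzero $u\in\Z^m$, the expectation of $\|1_{E_i'}\,e(u\cdot y)\|_{U^{k+1}(I_i)}^{2^{k+1}}$ is $|I_i|^{-k-2}$ times the number of pairs counted in Lemma \ref{lem:FewCubes}. It therefore tends to $0$ as $N_0\to\infty$. Approximate $W$ uniformly within $\varepsilon/4$ by a trigonometric polynomial, and apply \eqref{eqn:Anti} to each nonconstant term. Since $\int W\geq 1$, we find that for large $N_0$, with probability at least $3/4$,
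\begin{equation}\label{eqn:Remainder}
\E_{n\in I_i}1_{E_i'}(n)\,a(n)\bigl(W(y(n))-1\bigr)\ge-\varepsilon
\end{equation}
for every $i$ and every $k$-correlation $a$.

Fix an $\alpha$ with both properties. Let $\mu(A)\ge\delta$ in some MPS, and let $a(n):=\mu(\bigcap_{l=0}^kT^{-ln}A)$. Use Proposition \ref{prop:Finite} on the good progressions, the bound $a(W-1)\ge-1$ on the others, and \eqref{eqn:Remainder} on the sets $E_i'$. The result is
\[
\sum_{i=1}^t\E_{n\in I_i}1_E(n)\,a(n)W(y(n))\ge\sum_{i=1}^t\E_{n\in I_i}1_E(n)\,a(n)-3t\varepsilon\ge\frac c4.
\]
Hence the finite set $S:=\{n\in E\cap\bigcup_iI_i:y(n)\in U(m,r,\rho)\}$ is $(\delta,k)$-recurrent. Lemma \ref{lem:Kriz}, applied to $k!\,\alpha$, shows that $g(S)$ is $\eta$-nonrecurrent.
\end{proof}

\section{Multiple ergodic averages with polynomial weights}\label{sec:Averages}

\subsection{Nilsystems}\label{sec:Nil}
A \emph{nilmanifold} is a quotient $G/\Gamma$ of a nilpotent Lie group, not necessarily connected, by a discrete cocompact subgroup. A \emph{nilsystem} is a translation of a nilmanifold by some $\tau\in G$. A \emph{nilsequence} is a sequence $F(\tau^nx)$ with $F$ continuous. We say it has \emph{dimension at most $M$} if it has such a representation with $\dim G\le M$. We write $G^\circ$ for the identity component, $G_0=G_1=G$, and $G_{d+1}=[G,G_d]$. We use the following facts.

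\begin{enumerate}
\item[(N1)] Under finitely many commuting translations of $G/\Gamma$, the orbit closure of any point $x$ is a nilmanifold $Hx$, where $H$ is a closed subgroup containing the translations. The action on it is minimal and uniquely ergodic \cite[Theorems 2.19 and 2.21]{Leibman}. So a continuous function evaluated along the orbit has the same limiting average along all F\o lner sequences. We denote this average by $\Mean$.

\item[(N2)] The Kronecker factor of an ergodic nilsystem of dimension at most $M$ is a rotation of a compact abelian Lie group of dimension at most $M$ \cite[Chapter 11]{HKBook}. So its group of eigenvalues has torsion-free rank at most $M$.

\item[(N3)] Let $(Y=H/\Gamma,\tau)$ be an ergodic $k$-step nilsystem, with $H$ generated by $H^\circ$ and $\tau$. For $z\in Y$, let $\tilde Y\subseteq Y^{k+1}$ be the closure of $\{(\tau^{x+ij}z)_{i=0}^k:x,j\in\Z\}$, with its unique $\Z^2$-invariant probability measure $\lambda$. Then $\tilde Y$ and $\lambda$ are invariant under $(b^{\binom id})_{i=0}^k$, for all $0\le d\le k$ and $b\in H_d$. See \cite{Ziegler}, \cite[\S5]{BHK}, or \cite[Chapter 15]{HKBook}.

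\item[(N4)] In an ergodic MPS, replacing each $f_i$ in a $k$-correlation by its projection to the Host--Kra factor $\mathcal Z_k$ changes the correlation by a sequence whose absolute value has mean $0$ \cite[\S4]{BHK}. This factor is an inverse limit of ergodic $k$-step nilsystems \cite{HK}.
\end{enumerate}

\subsection{Reduction to a linear average}
We will derive Proposition \ref{prop:Finite} from the following lemma, proved in \S\ref{sec:Annihilating}. The weight in it does not depend on $u$ or $v$, and this is what permits an estimate independent of $m$.

\begin{lemma}\label{lem:LinearAverage}
For $k\ge2$ and $\varepsilon>0$ there is an $r=r(k,\varepsilon)$ such that
\[
\Mean_{u,v,w\in\Z}\ \bigl(W(y+w\beta)-1\bigr)\prod_{i=0}^k\varphi_i(u+iv+c_iw)\ge-\varepsilon
\]
for all nilsequences $\varphi_i:\Z\to[0,1]$, all integers $c_i$, all Hamming weights $W$ of radius $r$ on any $\T^m$, all $y\in\T^m$, and all generators $\beta$ of $\T^m$.
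\end{lemma}

\begin{lemma}\label{lem:Infinite}
Let $W$ be a Hamming weight of radius $r(k,\varepsilon)$ on $\T^m$. Let $p(j)=\theta_0+\dots+j^D\theta_D$, where $2\le D\le k$ and $\theta_D$ is a generator. Then every $k$-correlation $a$ satisfies
\[
\liminf_{L\to\infty}\E_{j\in[L]}\,a(j)\bigl(W(p(j))-1\bigr)\ge-\varepsilon.
\]
\end{lemma}

\begin{proof}
We may realize $a$ in a shift system on $([0,1]^{k+1})^\Z$. By the ergodic decomposition and Fatou's lemma, we may assume the system is ergodic. A small change of the $f_i$ in $L^1$ changes $a$ uniformly by a small amount, and $W$ is a fixed bounded function. So by (N4) we may assume that $(X,T)$ is an ergodic $k$-step nilsystem and that the $f_i:X\to[0,1]$ are continuous.

\smallskip
\emph{Step 1: reading $p(j)$ from a progression.} For $1\le d\le D$, let $Y_d:=(\T^m)^d$, with the transformation
\[
T_d(s_1,\dots,s_d):=(s_1+\theta_d,\ s_2+s_1,\ \dots,\ s_d+s_{d-1}).
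\]
This is a nilsystem for the $d$-step nilpotent group $G^{(d)}:=\R^{md}\rtimes\Z$, where $1\in\Z$ acts by the linear part $A_d$ of $T_d$. The last coordinate of $T_d^x(0)$ is $\binom xd\theta_d$.

Fix $x_0\in X$. Let $Y$ be the orbit closure of $z:=(x_0,0,\dots,0)$ in $X\times Y_1\times\dots\times Y_D$ under $\tau:=T\times T_1\times\dots\times T_D$. By (N1), $Y=Hz$ for a closed subgroup $H$ of the product group. By minimality, we may replace $H$ with the open subgroup generated by $H^\circ$ and $\tau$. We regard the $f_i$ as functions on $Y$, and let $\ell_d:Y\to\T^m$ be the last coordinate of the component in $Y_d$.

Let $\tilde Y$ and $\lambda$ be as in (N3). For $\zeta=(\zeta_0,\dots,\zeta_k)\in\tilde Y$ define
\[
\Phi(\zeta):=\prod_{i=0}^kf_i(\zeta_i),\qquad y(\zeta):=\theta_0+\sum_{d=1}^D\sum_{i=0}^d(-1)^{d-i}\binom di\ell_d(\zeta_i).
\]
The $d$th difference of $\binom xd$ with step $j$ is $j^d$. So $y$ takes the value $p(j)$ at the point $(\tau^{x+ij}z)_i$. The mean over $x$ of $\Phi$ at these points is $a(j)$. By (N1),
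\begin{equation}\label{eqn:Integral}
\lim_{L\to\infty}\E_{j\in[L]}\,a(j)\bigl(W(p(j))-1\bigr)=\int\Phi\cdot(W\circ y-1)\,d\lambda.
\end{equation}

\smallskip
\emph{Step 2: a symmetry which moves $y$.} The projection of $H^\circ$ to $G^{(D)}$ is a linear subspace of $\R^{mD}$. Since $\theta_D$ is a generator, $T_D$ is minimal, so $Y$ projects onto $Y_D$. As $Y$ is a finite union of $H^\circ$-orbits, this subspace is all of $\R^{mD}$. Taking $D-1$ commutators with $\tau$, we see that the projection of $H_D$ contains
\[
(A_D-I)^{D-1}\R^{mD}=\{0\}\times\dots\times\{0\}\times\R^m.
\]
So there is a $b\in H_D$ which acts on $Y_D$ by adding $\theta_D$ to the last coordinate. For $d<D$ it acts trivially on $Y_d$, because $G^{(d)}$ is $d$-step nilpotent.

By (N3), for all $u,v,w\in\Z$ the measure $\lambda$ is invariant under
\[
(\zeta_i)_{i=0}^k\mapsto\bigl(b^{\,u+iv+\binom iDw}\zeta_i\bigr)_{i=0}^k.
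\]
Since $D\ge2$, the $D$th difference in $i$ of $u+iv+\binom iDw$ equals $w$. So this map adds $w\theta_D$ to $y(\zeta)$. Averaging over $u,v,w$ and using dominated convergence, we rewrite \eqref{eqn:Integral} as
\[
\int\Mean_{u,v,w}\ \bigl(W(y(\zeta)+w\theta_D)-1\bigr)\prod_{i=0}^kf_i\bigl(b^{\,u+iv+\binom iDw}\zeta_i\bigr)\,d\lambda(\zeta).
\]
Lemma \ref{lem:LinearAverage}, with $\varphi_i(n):=f_i(b^n\zeta_i)$, shows that the integrand is at least $-\varepsilon$ for every $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Finite}]
Let $r:=r(k,\varepsilon/2)$. Given $W$ and $\mathcal K$, let $\mathcal S\subseteq\R^\Z$ be the set of all sequences $a(j)(W(p(j))-1)$, with $a$ and $p$ as in the proposition. The $k$-correlations form a continuous image of the compact set of shift invariant measures on $([0,1]^{k+1})^\Z$. So $\mathcal S$ is compact in the product topology. It is also uniformly bounded and shift invariant.

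If the conclusion fails for arbitrarily large $L$, a weak limit of orbit averages gives an invariant measure on $\mathcal S$ for which the zeroth coordinate has integral at most $-\varepsilon$. By the ergodic theorem, some element of $\mathcal S$ has mean at most $-\varepsilon$. This contradicts Lemma \ref{lem:Infinite}.
\end{proof}

\section{Annihilating frequencies}\label{sec:Annihilating}

We use the inverse theorem of Green, Tao, and Ziegler in the following form.

\begin{theorem}[\cite{GTZ}]\label{thm:GTZ}
For $k\ge2$ and $\varepsilon>0$ there are $\kappa>0$, a nilsystem $(Y,\sigma)$, and a finite set $\mathcal F$ of continuous functions $Y\to[-1,1]$ with the following property. If $v:[N]\to[-1,1]$ has $\|v\|_{U^k([N])}\ge\varepsilon$, then $\E_{n\in[N]}v(n)F(\sigma^ny)\ge\kappa$ for some $F\in\mathcal F$ and $y\in Y$.
\end{theorem}

The usual statement gives correlation with $F(P(n)\Gamma)$. Here $G/\Gamma$ belongs to a finite list of connected nilmanifolds, $F$ is bounded with bounded Lipschitz constant, and $P(n)=\tau^nx$ with $\tau,x\in G$. Taking real and imaginary parts and using the Arzel\`a--Ascoli theorem reduces us to finitely many real $F$. To obtain a single transformation, let $\mathcal G$ be the nilpotent Lie group of sequences $P(n)=\prod_dx_d^{\binom nd}$ with $x_d\in G_d$. The $\Gamma$-valued sequences form a cocompact lattice $\mathcal G_\Gamma$, and the shift $P\mapsto P(\cdot+1)$ is a unipotent automorphism (see \cite[Chapter 14]{HKBook}). So the shift is a translation of the nilmanifold $(\mathcal G\rtimes\Z)/(\mathcal G_\Gamma\rtimes\Z)$, and $F(P(n)\Gamma)$ is a fixed continuous function evaluated along an orbit. We let $Y$ be the product of these finitely many systems.

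For a nilsequence $\varphi$, the limit $\|\varphi\|_{U^k}:=\lim_N\|\varphi\|_{U^k([N])}$ exists by (N1), and it is unchanged by shifting $\varphi$.

\begin{lemma}\label{lem:Approx}
For $k\ge2$ and $\varepsilon>0$ there is an $M$ with the following property. For every nilsequence $\varphi:\Z\to[0,1]$ there is a nilsequence $\psi:\Z\to[0,1]$ of dimension at most $M$ with $\|\varphi-\psi\|_{U^k}\le\varepsilon$.
\end{lemma}

\begin{proof}
Take $\kappa$, $(Y,\sigma)$, and $\mathcal F$ from Theorem \ref{thm:GTZ}. We first show that if a nilsequence $v:\Z\to[-1,1]$ has $\|v\|_{U^k}>\varepsilon$, then $\Mean(v\chi)\ge\kappa$ for some $\chi(n)=F(\sigma^ny)$ with $F\in\mathcal F$.

Write $v(n)=f(\tau^nx)$ on a minimal nilsystem $X$. Theorem \ref{thm:GTZ} applies for all large $N$ and gives points $y_N$. The same $F$ occurs for infinitely many $N$. Along these $N$, a weak limit of the averages along the orbit of $(x,y_N)$ is an invariant measure on $X\times Y$ giving $f\otimes F$ integral at least $\kappa$. By the ergodic theorem, $f\otimes F$ has mean at least $\kappa$ along some orbit. The closure of that orbit is uniquely ergodic and projects onto $X$. So it contains a point $(x,y)$, whose orbit gives the same mean.

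Now begin with $\psi=0$. If $\|\varphi-\psi\|_{U^k}>\varepsilon$, choose $\chi$ as above for $v=\varphi-\psi$. Then
\[
\Mean(\varphi-\psi-\kappa\chi)^2\le\Mean(\varphi-\psi)^2-\kappa^2.
\]
Replace $\psi$ by $\min(1,\max(0,\psi+\kappa\chi))$. The truncation does not increase the distance to $\varphi$ at any point, and the dimension grows by at most $\dim Y$. The process ends after at most $\kappa^{-2}$ steps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LinearAverage}]
Apply the generalized von Neumann inequality to progressions in $[N]$ and let $N\to\infty$. This gives
\begin{equation}\label{eqn:vN}
\Bigl|\Mean_{u,v}\prod_{i=0}^k\chi_i(u+iv)\Bigr|\le C_k'\min_i\|\chi_i\|_{U^k}
\end{equation}
for nilsequences $\chi_i$ bounded by $1$. Apply Lemma \ref{lem:Approx} with $\varepsilon/(2(k+1)C_k')$ in place of $\varepsilon$, obtaining $M$ and approximations $\psi_i$ to the $\varphi_i$. Set $r:=(k+1)M$ and
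\[
\Phi(u,v,w):=\prod_i\varphi_i(u+iv+c_iw),\qquad\Psi(u,v,w):=\prod_i\psi_i(u+iv+c_iw).
\]
Changing $w$ only shifts the individual factors. So \eqref{eqn:vN} implies
\begin{equation}\label{eqn:EveryW}
\Bigl|\Mean_{u,v}\,(\Phi-\Psi)(u,v,w)\Bigr|\le\varepsilon/2\qquad\text{for every }w\in\Z.
\end{equation}

We claim that the $\theta\in\T$ with $\Mean_{u,v,w}\Psi(u,v,w)e(w\theta)\ne0$ lie in a subgroup $\Lambda\subseteq\T$ of torsion-free rank at most $r$. Write $\Psi=F(\tau_1^u\tau_2^v\tau_3^wx)$, for commuting translations of a nilmanifold $X$ of dimension at most $r$. By (N1), we may assume that the action is minimal and uniquely ergodic. Let $\Z^3$ act on $\T$ by adding $w\theta$. The orbit of $(x,0)$ defines an invariant measure on $X\times\T$. If the mean above is nonzero, then the conditional expectation of the function $(x',s)\mapsto e(s)$ onto $X$ is nonzero. It is invariant under $\tau_1$ and $\tau_2$, and is an eigenfunction of $\tau_3$ with eigenvalue $e(\theta)$. By ergodicity its modulus is constant.

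There are only countably many such $\theta$, so almost every ergodic component of $\tau_3$ has all the corresponding eigenvalues. Each component is a nilsystem of dimension at most $r$, by (N1). The claim now follows from (N2).

Since $\beta$ is a generator, $\xi\mapsto\xi\cdot\beta$ is injective on $\Z^m$. So the group $\Lambda':=\{\xi\in\Z^m:\xi\cdot\beta\in\Lambda\}$ has rank at most $r$. Choose $J\subseteq[m]$ with $|J|=r$ such that projection to the coordinates in $J$ is injective on $\Lambda'$. Then no nonzero $\xi$ supported outside $J$ belongs to $\Lambda'$. The function $W_J-1$ is a uniform limit of linear combinations of the corresponding characters, so
\[
\Mean_{u,v,w}\ \bigl(W_J(y+w\beta)-1\bigr)\Psi(u,v,w)=0.
\]
By (N1), we may compute means by averaging first over $(u,v)$ and then over $w$. Also $\Mean_w|W_J(y+w\beta)-1|\le2$. So \eqref{eqn:EveryW} gives
\[
\Mean_{u,v,w}\ \bigl(W_J(y+w\beta)-1\bigr)\Phi(u,v,w)\ge-\varepsilon.
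\]
The lemma follows, since $W\ge W_J$ and $\Phi\ge0$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:Aux}

\begin{proof}[Proof of Lemma \ref{lem:Combine}]
Let $K:=\max_{n\in R_1}|n|$. Take a set of measure greater than $\eta_1$ witnessing the nonrecurrence of $R_1$, and consider the times at which a suitable point visits it. For large $q$ this gives a set of integers $P\subseteq[2K,q-2K)$ with $|P|>\eta_1q$ and $(P-P)\cap R_1=\varnothing$. Fix $n_1\in R_1$. The set $P':=P+n_1$ is disjoint from $P$ and lies in $[K,q-K)$.

Let $(X,\mu,T)$ and $A$ witness that $R_2\subseteq q\Z$ is $\eta_2$-nonrecurrent. Fix $n_2\in R_2$ and put $A':=T^{-n_2}A$, which is disjoint from $A$. On $X\times\{0,\dots,q-1\}$, with the product probability measure, let
\[
\tilde T(x,i):=(x,i+1)\quad(i<q-1),\qquad\tilde T(x,q-1):=(T^qx,0).
\]
The set $\tilde A:=(A\times P)\cup(A'\times P')$ has measure greater than $2\eta_1\eta_2$. Suppose that $(x,i)$ and $\tilde T^n(x,i)$ both lie in $\tilde A$. If $n\in R_1$, the second point is $(x,i+n)$. If $n\in R_2$, it is $(T^nx,i)$. In either case the two points share a coordinate, so they lie in the same one of the two rectangles. This contradicts the choice of $P$ in the first case and of $A$ in the second.
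\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Kronecker}]
The function $F(x):=\prod_{i\le s}\cos^{2K}(\pi x_i)$ has nonnegative Fourier coefficients supported on $\{-K,\dots,K\}^s$, and $\hat F(0)\ge(2K+1)^{-s}$. By hypothesis,
\[
\int_\T F(v\alpha-y)\,d\alpha=\sum_{c\cdot v=0}\hat F(c)\,e(-c\cdot y)\ge(2K+1)^{-s}.
\]
For large $K$ this exceeds $\cos^{2K}(\pi\varepsilon)$, which bounds $F(x)$ whenever some $\|x_i\|\ge\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Slope}]
For $n\in\Z$ let $d(n)$ be a nearest element of $\Delta$, and put $f(n):=\ell(d(n))$. The quantity $f(n+n')-f(n)-f(n')$ is determined by the integer $d(n+n')-d(n)-d(n')$, which takes finitely many values. So it is bounded. It follows that $\lim_j2^{-j}f(2^jn)$ exists, is additive in $n$, and differs from $f(n)$ by a bounded amount.
\end{proof}

\section{Remarks}\label{sec:Remarks}

\subsection{The form of condition (iii)}
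Each of the following functions satisfies (ii) with $Z=\varnothing$, by partition regularity.

Let $g(n)$ be $n$ or $2n$ according to the parity of $\lfloor\log_2n\rfloor$. Both formulas hold on substantial sets, so $\Theta$ must have at least two elements.

Let $g(n)=1$ when $\|n^2\sqrt2\|\ge\frac14$, and $g(n)=n$ otherwise. The set defined by this inequality is not a set of $2$-recurrence \cite{FLW06}, but it has positive density in every Bohr neighborhood of $0$. So $B$ cannot be taken to be a Bohr neighborhood.

Alweiss \cite{Alweiss} constructed a set which meets every nil-Bohr$_0$ set and is not a set of multiple recurrence. Let $g(n)=1$ on this set and $g(n)=n$ elsewhere. Then (iii) fails with $Z=\varnothing$.

\subsection{Further questions}
Theorem \ref{thm:Main} does not decide which modifications of $g$ on a null set are compatible with taking $Z=\varnothing$ in (i). That would require information about arbitrary sparse sets of multiple recurrence. For example, does every set of multiple recurrence contain another whose squares do not form a set of measurable recurrence? Lemma \ref{lem:Curved} and the construction in \S\ref{sec:Assembly} give a positive answer for substantial sets.

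One can also ask whether (iii) still follows when (i) is assumed only for sets which are good for multiple recurrence of commuting transformations. The sets built in \S\ref{sec:Linear} have the corresponding finite property, by Lemma \ref{lem:IP}. Our proof of Proposition \ref{prop:Finite}, however, relies on (N3) and (N4), which concern powers of one transformation.

\end{document}
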